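\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathfrak H}
\newcommand{\sF}{\mathcal F}
\newcommand{\sO}{\mathcal O}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Isom}{Isom}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newcommand{\abs}[1]{\medskip\noindent\refstepcounter{equation}{\bf\theequation. #1}}

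\begin{document}

\title[Projective uniformization by linear projection]{Projective uniformization, linear projections and quaternionic Shimura curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53B10; 14D06; 14K10; 32Q20}

\begin{abstract}
Jahnke and Radloff proved that a projective manifold with a holomorphic projective structure is either K\"ahler Einstein or, up to an \'etale cover, a Kuga family over a quaternionic Shimura curve. We give a direct proof. The abelian fibration is obtained by projecting linearly from a subspace invariant under the monodromy, and it is smooth from the outset. The Schwarz lemma then determines the base and the period map. No Shafarevich maps, subadditivity theorems or abundance results are used.
\end{abstract}
\maketitle

\section*{Introduction}

A holomorphic projective structure on a complex manifold $M_m$ is an atlas with values in $\PP_m(\C)$ whose coordinate changes are projective transformations. This is the same as a flat holomorphic normal projective connection. By uniformization every compact Riemann surface has one. In higher dimensions such structures are rare, as Kobayashi and Ochiai discovered (\cite{KO}):

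\begin{theorem}\label{KE}
A compact K\"ahler Einstein manifold with a projective structure is $\PP_m(\C)$, a finite \'etale quotient of a torus or a ball quotient, according to the sign of the Einstein constant.
\end{theorem}

The remaining projective manifolds were determined by Jahnke and Radloff (\cite{JR}). The purpose of this article is to give a simpler proof of their theorem:

\begin{theorem}\label{main}
Let $M_m$ be a projective manifold which has no K\"ahler Einstein metric. Then the following are equivalent:
\begin{enumerate}
\item $M$ has a flat holomorphic normal projective connection.
\item Some finite \'etale cover $M'$ of $M$ is an abelian group scheme $f:M'\to C$ over a compact Shimura curve, with
\[2\deg f_*\Omega^1_{M'/C}=(m-1)\deg K_C.\]
\item Some finite \'etale cover of $M$ is isomorphic to $Z\times_C\cdots\times_CZ$. Here $Z\to C$ is a Kuga fiber space attached to $\Cor_{F/\Q}(A)$ as in \ref{quat}, for a division quaternion algebra $A$ over a totally real field $F$ with
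\[A\otimes_\Q\R\simeq M_2(\R)\oplus\mathbb H\oplus\cdots\oplus\mathbb H.\]
\end{enumerate}
\end{theorem}

The main difficulty is to find the fibration. In \cite{JR} it first appears as a rational map, the Shafarevich map of the semisimple part of the monodromy. Zuo's theorem, which rests on harmonic maps to symmetric spaces and to buildings, shows that the base is of general type. Kawamata's subadditivity theorem and Lai's results on good minimal models turn the map into a morphism. Koll\'ar's theorem on abelian group schemes and Kawamata's equidimensionality theorem are used to make it smooth. Finally, two theorems of Viehweg and Zuo show that the base is a curve and identify the family. The later work of Biswas and McKay on general flat Cartan geometries (\cite{BM}) also proceeds through the Shafarevich map.

We start instead from a feature of the examples.

\begin{example}
Let $\Lambda\subset M_2(\R)$ be an order in an indefinite division quaternion algebra over $\Q$, and let $\Gamma$ be a torsion free subgroup of finite index in its group of units of norm one. The matrices
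\[\begin{pmatrix}1_2&\lambda\\0&\gamma\end{pmatrix},\qquad\lambda\in\Lambda,\ \gamma\in\Gamma,\]
act on $\C^2\times\HH=\{[z:\tau:1]\}\subset\PP_3$. The quotient is a family of abelian surfaces over $\Gamma\backslash\HH$. The line $\{[z:0:0]\}$ is invariant, and the fibration is the linear projection from this line.
\end{example}

In general we project from a maximal invariant subspace. An integration by parts shows that the twisted K\"ahler Einstein metrics of $M$ collapse the fibers of the projection. A second one shows that the harmonic metric of the quotient representation is constant along them (section~\ref{secKE}). So the fibers form a regular Riemannian foliation. Its leaves are compact, since otherwise $\pi_1(M)$ would grow too fast for a metric with $\Ric\ge-1$ (section~\ref{secproj}). Singular fibers never enter the argument. The equality case of the Schwarz lemma then shows that the base is a curve and that the period matrix is $\tau\cdot1_g$ (section~\ref{secab}). From this normal form we read off the quaternion algebra and the converse (section~\ref{secex}). This includes the descent of a projective structure from the \'etale cover to $M$ itself.

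None of the results listed after Theorem~\ref{main} is used, and no statement of \cite{JR} is assumed. Like \cite{JR} we use Theorem~\ref{KE}, the theorems of Aubin and Yau, and basic facts on rational curves. Beyond textbook material there are two more inputs. One is Corlette's existence theorem for harmonic metrics (\ref{harm}), which already underlies Zuo's theorem. The other is a variant of the Tits alternative due to Breuillard and Gelander (Theorem~\ref{BG}).

Several techniques are borrowed. Proposition~\ref{collapse} is the computation in Demailly's integrability theorem (\cite{Dem}). Proposition~\ref{bound} adapts the integral Schwarz lemma of Wu--Yau and Diverio--Trapani (\cite{WY}, \cite{DT}), and its first step is akin to arguments of Mok (\cite{Mok}). Demailly, Peternell and Schneider combined averaged distance bounds with Bishop's inequality in \cite{DPS}. The use of free subgroups near the identity goes back to Carri\`ere and Ghys (\cite{CG}); for a related closed leaf theorem see Touzet (\cite{To}). The link between Arakelov equalities and the Schwarz lemma is well known (compare \cite{MV}). Proposition~\ref{arith} is a case of \cite[Theorem 0.5]{VZ}, which we reprove in the manner of Mumford (\cite{Mum}).

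\medskip
\noindent{\bf Notations.} Manifolds are connected and Chern classes are real. $\tilde M$ is the universal cover, $\PP(V)$ the space of lines in $V$, $\HH$ the upper half plane and $\mathbb H$ the Hamiltonian quaternions. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\R)$ put $j(\gamma,\tau)=c\tau+d$. An abelian group scheme is a proper submersion $f:M\to N$ with a section whose fibers are abelian varieties. We then write $E=f_*\Omega^1_{M/N}$, so that $K_M=f^*(K_N+\det E)$.

\section{Holomorphic projective structures}

Let $M_m$ be a projective manifold with a projective structure, and let $\omega$ be a K\"ahler form on $M$.

\abs{Development.}
A projective structure amounts to a representation and an equivariant local biholomorphism
\[\rho:\pi_1(M)\to\PGL(V),\qquad\psi:\tilde M\to\PP(V),\qquad\dim V=m+1.\]
We call a projective representation {\em connected} if the Zariski closure of its image is connected. The closure then does not change on passing to a subgroup of finite index. In particular a subspace or an endomorphism with finite orbit is fixed. After a finite \'etale cover $\rho$ is connected.

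The first reduction is essentially the one made in \cite{JR}.

\begin{lemma}\label{nef}
Assume $M\not\simeq\PP_m$. Then $K_M$ is nef. If $K_M^m>0$, then $M$ is a ball quotient. If $c_1(M)\cdot[\omega]^{m-1}\ge0$, then $c_1(M)=0$ and $M$ is K\"ahler Einstein.
\end{lemma}

\begin{proof}
A rational curve in $M$ lifts to $\tilde M$, where $T_{\tilde M}=\psi^*T_{\PP(V)}$. So $T_M$ is ample on it. Then $M$ is rationally connected, hence simply connected (\cite[Chapter 4]{Deb}), and $\psi$ is an isomorphism. Thus $M$ contains no rational curve. By the cone theorem (\cite[3.7]{KM}), $K_M+\Delta$ is nef for every klt pair $(M,\Delta)$, in particular for $\Delta=0$.

If $K_M^m>0$, write $K_M\sim_\Q H+D$ with $H$ ample and $D$ effective. For small $\varepsilon>0$ the divisor $(1+\varepsilon)K_M\sim_\Q(K_M+\varepsilon D)+\varepsilon H$ is ample, so \cite{Au}, \cite{Yau} and Theorem~\ref{KE} apply. Finally, a nef class of degree $\le0$ is zero, and then \cite{Yau} gives a Ricci flat metric.
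\end{proof}

\abs{Linear projections.}\label{proj}
Let $U\subsetneq V$ be an invariant subspace, possibly zero. Put
\[W=V/U,\qquad\dim W=n+1,\qquad\mu=\frac{n+1}{m+1},\qquad\Sigma=\psi^{-1}(\PP(U)),\]
and let $\rho_W:\pi_1(M)\to\PGL(W)$ be the induced representation. Projection from $\PP(U)$ gives an equivariant submersion
\[p:\tilde M\setminus\Sigma\to\PP(W).\]
Let $\sF=\ker dp$. The {\em leaves} are the connected components of the fibers of $p$.

Scalars act trivially on $\sO_{\PP(V)}(n+1)\otimes\det W$. The pull back of this bundle by $\psi$ therefore descends to a line bundle $L$ on $M$. For $U=0$ it is $-K_M$. Hence $(m+1)L+(n+1)K_M$ is flat in general, and
\begin{equation}\label{cL}
c_1(L)=\mu\,c_1(M).
\end{equation}
If $w_0,\dots,w_n$ are the coordinates for a basis $e_0,\dots,e_n$ of $W$, the form
\[\sum_j(-1)^jw_j\,dw_0\wedge\dots\wedge\widehat{dw_j}\wedge\dots\wedge dw_n\otimes(e_0\wedge\dots\wedge e_n)\]
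is invariant. It defines $\sigma\in H^0(M,\Omega^n_M\otimes L)$. Outside $\Sigma$, the form $\sigma$ is locally the pull back by $p$ of a nowhere vanishing $n$--form.

\section{Twisted K\"ahler Einstein metrics}\label{secKE}

We keep the notation of \ref{proj} and assume that $K_M$ is nef.

\abs{The metrics.}
For $0<t\le1$ the class $2\pi c_1(K_M)+t[\omega]$ is K\"ahler. By the theorem of Aubin and Yau it contains a K\"ahler form $\omega_t$ with
\begin{equation}\label{twist}
\Ric\omega_t=-\omega_t+t\omega\ \ge\ -\omega_t.
\end{equation}
We write $|\cdot|_t$ for norms taken with $\omega_t$. Since the classes stay bounded,
\begin{equation}\label{mass}
\int_M(\tr_\omega\omega_t)\,\omega^m\le\text{const}.
\end{equation}
Write $\omega_t^m=a_te^{\varphi_t}\omega^m$ with $a_t>0$ constant and $\sup\varphi_t=0$. Then
\[\ddb\varphi_t=\Ric\omega-\Ric\omega_t\ge\Ric\omega-\omega.\]
By the compactness of normalised quasi-plurisubharmonic functions, there is a sequence $t\to0$ along which $\varphi_t$ converges almost everywhere to an integrable function $\varphi$. From now on $t$ runs through this sequence, and we pass to subsequences freely.

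\begin{proposition}\label{collapse}
If $U\ne0$, then $\omega_t|_\sF\to0$ almost everywhere along a subsequence.
\end{proposition}

\begin{proof}
By \eqref{cL}, $L$ has a hermitian metric with curvature form $\mu\Ric\omega$. Let $\Phi=i^{n^2}\{\sigma,\sigma\}$ be the semipositive $(n,n)$--form it defines. Multiplying the metric by $e^{\mu\varphi_t}$ changes the curvature to $\mu\Ric\omega_t$. For the new metric and its Chern connection,
\[\ddb(e^{\mu\varphi_t}\Phi)=i^{(n+1)^2}\{D'\sigma,D'\sigma\}-\mu\Ric\omega_t\wedge e^{\mu\varphi_t}\Phi.\]
Multiply by $\omega^{m-n-1}$ and integrate. The left side gives zero and the first term on the right is nonnegative. By \eqref{twist} and $\varphi_t\le0$,
\[\int_Me^{\mu\varphi_t}\,\omega_t\wedge\Phi\wedge\omega^{m-n-1}\le t\int_M\Phi\wedge\omega^{m-n}\longrightarrow0.\]
Outside $\Sigma$ the integrand is $e^{\mu\varphi_t}\tr_{\omega|_\sF}(\omega_t|_\sF)$ times a positive volume form independent of $t$. Since $\varphi$ is finite almost everywhere, the claim follows.
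\end{proof}

\abs{Harmonic metrics.}\label{harm}
Assume that $\rho_W$ is connected and irreducible. By Corlette's theorem there is an equivariant pluriharmonic, hence real analytic, map $k$ from $\tilde M$ to the space of positive hermitian forms of determinant one on $W$ (\cite{Co}, \cite[\S1]{Si}). Put $\theta=-\frac12k^{-1}\partial k$, a $(1,0)$--form with values in the traceless endomorphisms of $W$. The connection $\nabla=d-\theta-\theta^*$ is unitary for $k$, and pluriharmonicity gives:
\begin{itemize}
\item $\nabla^{0,1}$ is a holomorphic structure for which $\theta$ is holomorphic, and $d^\nabla\theta=0$;
\item the endomorphisms $\theta(v)$, $v\in T_x\tilde M$, commute with each other;
\item $\nabla$ has curvature $-[\theta,\theta^*]$.
\end{itemize}
The bundle $\End W$ descends to $M$ together with its metric, $\nabla$ and $\theta$.

Let $w$ be the image in $W$ of a local holomorphic lift of $\psi$ to $V\setminus\{0\}$, and put $\alpha=\ddb\log k(w,w)$. Then $(n+1)\alpha$ is the curvature current of the metric induced by $k$ on $L$, which is smooth outside $\Sigma$. So $\alpha$ lives on $M$, and
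\begin{equation}\label{alpha}
[\alpha]=\tfrac{2\pi}{m+1}\,c_1(M).
\end{equation}

\begin{proposition}\label{bound}
There is a nonempty open set $O\subset M$ such that $\liminf_{t\to0}|\theta|_t<\infty$ almost everywhere on $O$.
\end{proposition}

\begin{proof}
{\em 1. Step. On some open set no nonzero $\theta(v)$ commutes with its adjoint.} Choose a tangent vector $v_0$ of $\tilde M$ for which $\theta(v_0)$ has the largest possible number of distinct eigenvalues, and extend it to a holomorphic vector field. On a small ball the projectors onto the generalised eigenspaces of $\theta(v_0)$ are then holomorphic. Each $\theta(v)$ has only one eigenvalue on each of these spaces, for otherwise $\theta(v_0+\varepsilon v)$ would have more eigenvalues.

Let $P\ne0,1$ be a sum of some of the projectors, and suppose $P=P^*$ on a smaller ball. Taking adjoints in $\nabla^{0,1}P=0$ and $[\theta,P]=0$ gives $dP=0$, so $P$ is a constant element of $\End W$. By analyticity it lies in the algebra $\mathcal A\subset\End W$ of elements commuting with all values of $\theta$ on $\tilde M$. It is central in $\mathcal A$, being a polynomial in one such value. The monodromy normalises $\mathcal A$ and permutes its finitely many central idempotents. By connectedness it fixes $P$, contradicting irreducibility.

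So on some open set none of the finitely many $P$ is selfadjoint. There a normal $\theta(v)$ has a single eigenvalue, and it vanishes because its trace does. Shrinking to a set $O$ near whose closure this holds and $\theta$ has constant rank, we find $\kappa>0$ with
\[|[\theta(v),\theta(v)^*]|^2\ge m\kappa\,|\theta(v)|^4\qquad\text{for all }v\in T_M|_O.\]

{\em 2. Step. The Bochner formula.} Let $\theta_1,\dots,\theta_m$ be the values of $\theta$ on an $\omega_t$--unitary frame. Put $y=|\theta|_t^2=\sum|\theta_a|^2$ and $Q=\sum_{a,b}|[\theta_a^*,\theta_b]|^2$. Then $Q\ge\kappa y^2$ on $O$. Since the $\theta_a$ commute, the Jacobi identity gives $\sum_{a,b}\langle[[\theta_a,\theta_a^*],\theta_b],\theta_b\rangle=Q$. With $\Delta_t=\tr_{\omega_t}\ddb$, the Bochner formula for the holomorphic section $\theta$ of $\Omega_M^1\otimes\End W$ therefore reads
\[\Delta_ty=|\nabla\theta|_t^2+Q+\Ric\omega_t(\theta,\theta)\ge|\nabla\theta|^2_t+Q-y.\]
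As $|\partial y|_t^2\le y|\nabla\theta|_t^2$, we get $\Delta_t\log(1+y)\ge\frac Q{1+y}-1$. Integration against $\omega_t^m/a_t$ yields
\[\kappa\int_O\frac{y^2}{1+y}\,e^{\varphi_t}\omega^m\le\int_M\omega^m.\]
Now apply Fatou's lemma.
\end{proof}

\begin{corollary}\label{irred}
If $K_M$ is nef and $\rho$ is connected and irreducible, then $K_M^m>0$. Hence $M$ is a ball quotient.
\end{corollary}

\begin{proof}
Take $U=0$, so that $\alpha$ is smooth. Suppose that $\theta:T_M\to\End V$ has generic rank $r<m$. The form $\eta=i\tr(\theta\wedge\theta^*)$ is closed and semipositive, with the same kernel as $\theta$. Where the rank is $r$, this kernel is a holomorphic subbundle. Along a local holomorphic curve tangent to it, $k$ is constant, so $\alpha$ restricts to the pull back of a Fubini--Study form by $\psi$. Thus $\alpha$ is positive on $\ker\eta$, and
\[\int_M\alpha\wedge\eta^r\wedge\omega^{m-r-1}>0.\]
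This is impossible, since $-[\alpha]$ is nef by \eqref{alpha}.

Hence there is a point $x\in O$ at which $\theta$ is injective and $|\theta|_t$ is bounded along a subsequence. From $|\theta(v)|\le|\theta|_t|v|_t$ we get $\omega_t\ge\varepsilon\omega$ at $x$ for a fixed $\varepsilon>0$, so $a_t\ge\varepsilon^m$. Then
\[(2\pi)^mK_M^m=\lim a_t\int_Me^{\varphi_t}\omega^m\ge\varepsilon^m\int_Me^\varphi\omega^m>0.\]
The last assertion follows from Lemma~\ref{nef}.
\end{proof}

\section{Projective manifolds}\label{secproj}

The goal of this section is the following result, which is proved at its end.

\begin{theorem}\label{fib}
Let $M_m$ be a projective manifold with a projective structure which is not K\"ahler Einstein. After a finite \'etale cover, $M$ is an abelian group scheme over a ball quotient $N_n$, with $0<n<m$ and
\[(n+1)\,c_1(E)=(m-n)\,c_1(K_N).\]
\end{theorem}

By Lemma~\ref{nef}, $K_M$ is nef, $K_M^m=0$ and $c_1(M)\cdot[\omega]^{m-1}<0$. These properties pass to finite \'etale covers, so we may assume that $\rho$ is connected. Let $U\subsetneq V$ be a maximal invariant subspace. Then $\rho_W$ is connected and irreducible, and $U\ne0$ by Corollary~\ref{irred}. In particular $n<m$.

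\begin{lemma}\label{regular}
The metric $k$ is constant on the leaves, $\Sigma$ is empty, and $n>0$.
\end{lemma}

\begin{proof}
By $|\theta(v)|\le|\theta|_t|v|_t$ and Propositions~\ref{collapse} and~\ref{bound}, $\theta|_\sF$ vanishes almost everywhere on $O$. Being holomorphic, it vanishes identically. This is the first claim.

If $k$ were constant, $\alpha$ would be a positive current, contradicting \eqref{alpha} and $c_1(M)\cdot[\omega]^{m-1}<0$. So $k$ is not constant, and $n>0$. Around a point of $\Sigma$ there would be affine coordinates $(z,w)$ with $p(z,w)=[w]$. For $w\ne0$ and $0<\varepsilon\le1$ we would have $k(z,w)=k(\varepsilon z,\varepsilon w)$. Letting $\varepsilon\to0$ shows that $k$ is constant on an open set, hence everywhere. So $\Sigma$ is empty.
\end{proof}

\abs{The space of leaves.}
Let $X$ be the set of leaves, and factor $p$ as
\[\tilde M\stackrel q\longrightarrow X\stackrel\delta\longrightarrow\PP(W).\]
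Small transversals inject into $\PP(W)$ and hence into $X$. They make $X$ a complex manifold, a priori not Hausdorff, for which $q$ is a submersion and $\delta$ is locally biholomorphic. By Lemma~\ref{regular}, $k$ is a function on $X$. Give $T_yX$ the pull back by $\delta$ of the Fubini--Study metric of $k(y)$. This is a $\pi_1(M)$--invariant hermitian metric on $X$.

A classical argument (compare \cite{Re}) shows that $X$ is Hausdorff. Choose a $\pi_1(M)$--invariant metric on $\tilde M$ making $q$ a Riemannian submersion; it is complete. Let $Y\ne Y'$ be leaves and $x\in Y$. As $Y'$ is closed, there is a shortest geodesic from $x$ to $Y'$. It is orthogonal to $Y'$, hence horizontal throughout. Move $x$ in $Y$, keeping the image of the initial vector in $T_X$ fixed and the vector horizontal. The leaf through the end point is locally constant in $x$, so it is always $Y'$. It follows that ${\rm dist}(\cdot,Y')$ is constant on every leaf. This continuous function on $X$ separates $Y$ from $Y'$.

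Thus $X$ is a Riemannian manifold, and $\Isom(X)$ is a Lie group acting properly on it. Let $\Gamma$ be the image of $\pi_1(M)$ in $\Isom(X)$. To study it we use \cite[Theorem 1.1]{BG}:

\begin{theorem}[Breuillard, Gelander]\label{BG}
A dense subgroup of a nontrivial connected semisimple real Lie group contains a free group of rank two which is still dense.
\end{theorem}

\begin{proposition}\label{discrete}
$\Gamma$ is discrete.
\end{proposition}

\begin{proof}
Let $G$ be the identity component of the closure $\bar\Gamma$, and assume $G\ne1$.

{\em 1. Step. $G$ is semisimple.} The elements of $\bar\Gamma$ are biholomorphic, and a projective transformation depends continuously on its values at $n+2$ points in general position. So $\rho_W$ induces a continuous homomorphism $\bar\Gamma\to\PGL(W)$ for which $\delta$ is equivariant. As $\delta$ has discrete fibers, it embeds the Lie algebra of $G$ into $\mathfrak{sl}(W)$. The monodromy normalises the radical of this algebra. By Lie's theorem the radical has a nonzero common eigenspace. There are finitely many of these, so each is invariant and equals $W$. Hence the radical is zero.

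{\em 2. Step. Let $d_t$ be the distance of $\omega_t$ on $\tilde M$. There is $R>0$ such that for every $l$ the following holds. If $\gamma_1,\dots,\gamma_l\in\pi_1(M)$ are sufficiently close to $1$ in $\Isom(X)$, then there are $t$ and $x\in\tilde M$ with}
\begin{equation}\label{short}
d_t(x,\gamma_ix)<2R,\qquad i=1,\dots,l.
\end{equation}
Fix a small coordinate ball $D\subset\tilde M$, and let $h_t(x)$ be the mean value of $d_t(x,\cdot)$ over $D$. Then
\[|h_t(x)-h_t(x')|\le d_t(x,x')\le h_t(x)+h_t(x').\]
In particular $|dh_t(v)|\le|v|_t$, so $dh_t$ is bounded in $L^2_{loc}$ by \eqref{mass}. For $x,x'\in D$,
\[d_t(x,x')\le\text{const}\int_0^1(\tr_\omega\omega_t)^{1/2}\big(sx+(1-s)x'\big)\,ds.\]
Integrate over $D\times D$, substituting for $x$ when $s\ge\frac12$ and for $x'$ when $s\le\frac12$. By \eqref{mass}, $h_t$ is bounded in $L^1(D)$. By the Poincar\'e inequality and Rellich's theorem, a subsequence converges in $L^2_{loc}$ and almost everywhere to a function $h$.

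The derivatives of $h_t$ along $\sF$ are bounded in $L^2_{loc}$ and tend to zero almost everywhere by Proposition~\ref{collapse}. So they tend to zero in $L^1_{loc}$. As $q$ has connected fibers, $h=\bar h\circ q$ almost everywhere for a measurable function $\bar h$ on $X$. Choose $R$ and a compact set $S\subset X$ of positive measure on which $\bar h<R$. If the $\gamma_i$ are close enough to $1$, then $S\cap\bigcap_i\gamma_i^{-1}S$ has positive measure. For almost every $x$ above this set, $h_t(x)$ and all $h_t(\gamma_ix)$ are eventually less than $R$. This gives \eqref{short}.

{\em 3. Step. Growth.} Fix $l>e^{4mR}$. By Theorem~\ref{BG}, $\Gamma\cap G$ contains a free group which is dense in $G$. Since $G$ is not abelian, this group contains noncommuting elements $a,b$ arbitrarily close to $1$. They are a basis of a free group, and so are the $b^iab^{-i}$, $1\le i\le l$. Lift the latter to $\gamma_1,\dots,\gamma_l\in\pi_1(M)$ and choose $t,x$ as in \eqref{short}. Then for every $r$ at least $l^r$ points of the orbit of $x$ lie within $d_t$--distance $2Rr$ of $x$.

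On the other hand $\Ric\omega_t\ge-\omega_t$. By Bishop's volume comparison, the number of orbit points within distance $s$ is at most $C_te^{2ms}$. Letting $r\to\infty$ gives $l\le e^{4mR}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fib}]
By Selberg's lemma we may assume that $\rho_W$ has torsion free image. By Proposition~\ref{discrete}, $\Gamma$ acts properly discontinuously on $X$. An element with a fixed point has finite order, so it preserves $\delta$. It is then the identity near the fixed point, hence everywhere. So $N=\Gamma\backslash X$ is a manifold, and $q$ induces a proper submersion $f:M\to N$ with connected fibers. The map $\delta$ gives $N$ a projective structure with connected irreducible monodromy. Moreover $L=-f^*K_N$, so by \eqref{cL}
\begin{equation}\label{KN}
f^*c_1(K_N)=\mu\,c_1(K_M).
\end{equation}
All this persists if we replace $M$ by a finite \'etale cover and take the Stein factorisation. Two standard covers now make $f$ an abelian group scheme.

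The fibers of $\PP(V)\setminus\PP(U)\to\PP(W)$ are affine spaces. So a fiber $M_y$ of $f$ has an affine structure, and its Chern classes vanish. By Yau's theorem it is a finite \'etale quotient of a torus (\cite[IV, \S4]{Ko}). By Bieberbach's theorem the translations form a characteristic lattice $\Lambda\subset\pi_1(M_y)$, on which the finite group $\pi_1(M_y)/\Lambda$ acts faithfully. As in any fibration, $\pi_1(M)$ acts on $\pi_1(M_y)$, extending the inner action. Pass to the cover defined by the kernel of $\pi_1(M)\to\GL(\Lambda/3\Lambda)$. An integral matrix of finite order which is $1$ modulo $3$ is the identity, so the new fibers are tori.

For $x\in M_y$ let $\iota_x$ be the inversion of $M_y$ with center $x$, and let $H$ be ample on $M$. The holomorphic map
\[M\to{\rm Pic}^0(M/N),\qquad x\mapsto\iota_x^*(H|_{M_y})\otimes H^{-1}|_{M_y},\]
is on each fiber an isogeny up to translation. So the preimage of the zero section is finite \'etale over $N$. After base change to one of its components, $f$ has a section.

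In particular $N$ is projective, and $K_N$ is nef by \eqref{KN}. By Corollary~\ref{irred}, $N$ is a ball quotient. The formula for $c_1(E)$ follows by restricting \eqref{KN} and $K_M=f^*(K_N+\det E)$ to the section.
\end{proof}

\section{Abelian group schemes}\label{secab}

\abs{Data.}\label{data}
Let $\Gamma\subset\SL_2(\R)$ be discrete, torsion free and cocompact. Let $u:\Gamma\to O(g)$ be a representation with $g>0$, and let $\Lambda\subset M_{g\times2}(\R)$ be a complete lattice stable under all maps $\lambda\mapsto u(\gamma)\lambda\gamma^{-1}$. As in \cite{JR}, let $\Lambda\rtimes\Gamma$ act on $\C^g\times\HH$ by
\begin{equation}\label{action}
(z,\tau)\mapsto\left(\frac{u(\gamma)\big(z+\lambda\binom\tau1\big)}{j(\gamma,\tau)},\ \gamma\tau\right).
\end{equation}
The quotient $M(\Gamma,u,\Lambda)$ is a family of tori with a section over $C=\Gamma\backslash\HH$. Comparing the factors of automorphy of $dz_1\wedge\dots\wedge dz_g$ and $d\tau$ gives
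\begin{equation}\label{arakelov}
2\deg E=g\deg K_C.
\end{equation}

\begin{theorem}\label{normal}
Let the projective manifold $M$ be an abelian group scheme of relative dimension $g>0$ over a ball quotient $N_n$, $n>0$. If $(n+1)c_1(E)=g\,c_1(K_N)$, then $n=1$ and $M\simeq M(\Gamma,u,\Lambda)$ for some data as above.
\end{theorem}

We first describe the possible deck transformations.

\begin{lemma}\label{deck}
Let a complete lattice $\Lambda\subset M_{g\times2}(\R)$ act on $\C^g\times\HH$ by $z\mapsto z+\lambda\binom\tau1$. Every biholomorphism $\phi$ normalising this action has the form
\[\phi(z,\tau)=\Big(\frac{Bz}{j(\gamma,\tau)}+s(\tau),\ \gamma\tau\Big)\]
with $\gamma\in\SL_2(\R)$, $B\in\GL_g(\R)$ and $s$ holomorphic. It conjugates $\lambda$ to $B\lambda\gamma^{-1}$.
\end{lemma}

\begin{proof}
By Liouville's theorem $\phi$ covers an automorphism $\gamma$ of $\HH$. The $z$--derivative of its first component is periodic, hence independent of $z$. So $\phi$ has the stated form with a holomorphic matrix $B(\tau)$. Extend the conjugation $\lambda\mapsto\lambda'$ linearly to $M_{g\times2}(\R)$. Then $B(\tau)\lambda\binom\tau1=\lambda'\gamma\binom\tau1$ for all real $\lambda$. Thus both $B(\tau)$ and $\tau B(\tau)$ are real polynomials of degree at most one, and $B$ is a real constant.
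\end{proof}

\begin{proof}[Proof of Theorem~\ref{normal}]
Pull the family back to the unit ball of $\C^n$, and let $\Lambda$ be the first homology of the fibers. A symplectic basis of $\Lambda\otimes\R$ for the polarization gives a period map $\Pi$ to the Siegel space. We realise this space as the domain of symmetric $g\times g$ matrices of operator norm $\|\Pi\|<1$. The bundles $\det E$ and $K_N$ have curvature forms $\chi$ and $(n+1)\beta$, where
\[\chi=-\ddb\log\det(1-\Pi\Pi^*),\qquad\beta=-\ddb\log(1-|w|^2).\]
Both domains are homogeneous, so to compare these forms at a point we may assume $w=0$ and $\Pi(0)=0$. For a unit vector $v$ put $\Pi_v=d\Pi_0(v)$. The Schwarz lemma gives $\|\Pi_v\|\le1$, so $\tr(\Pi_v\Pi_v^*)\le g$, with equality only if $\Pi_v$ is unitary. This says $\chi\le g\beta$. By hypothesis $g\beta-\chi$ is exact on $N$, so it vanishes. Hence $\Pi_v$ is unitary for every unit vector $v$. The homogeneous polynomial $\det\Pi_v$ of degree $g$ then has no nontrivial zero, which forces $n=1$.

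Now $\Pi(w)/w$ has operator norm at most one and is unitary at $0$. By the maximum principle for the Hilbert--Schmidt norm it is constant. A symmetric unitary matrix has the form $aa^t$ with $a$ unitary, so after a change of symplectic basis $\Pi(w)=w\cdot1_g$. In half plane coordinates the period matrix is $\tau\cdot1_g$. In other words, the basis identifies $\Lambda\otimes\R$ with $M_{g\times2}(\R)$, and the family over $\HH$ is the quotient of $\C^g\times\HH$ by the action in Lemma~\ref{deck}.

Lift the surface group $\pi_1(N)$ to $\Gamma\subset\SL_2(\R)$. Each $\gamma\in\Gamma$ acts on the family preserving the zero section, and so acts on $\C^g\times\HH$ linearly in $z$. By Lemma~\ref{deck} this action is \eqref{action} with $\lambda=0$, for a representation $u:\Gamma\to\GL_g(\R)$. In terms of the columns of $\lambda$ and $\lambda'$, the polarization is $\pm(\lambda_1^t\lambda_2'-\lambda_2^t\lambda_1')$. It is invariant under the monodromy $\lambda\mapsto u(\gamma)\lambda\gamma^{-1}$ and under $\lambda\mapsto\lambda\gamma$. Hence $u(\gamma)$ is orthogonal.
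\end{proof}

\section{The non--K\"ahler--Einstein examples}\label{secex}

We now show that the manifolds $M(\Gamma,u,\Lambda)$ and their \'etale quotients have projective structures, and that they come from quaternion algebras.

\abs{Projective structures.}
As observed in \cite{JR}, the maps \eqref{action} are linear in $[z:\tau:1]$. To treat quotients we average in an affine space of projective structures. For threefolds such a space appears in \cite{BD}.

\begin{proposition}\label{descent}
A complex manifold $M$ which has $M(\Gamma,u,\Lambda)$ as a finite \'etale cover carries a projective structure.
\end{proposition}

\begin{proof}
The group $\pi_1(M)$ acts on $\C^g\times\HH$, and by Liouville's theorem on $\HH$. Choose a normal subgroup of finite index contained in $\Lambda\rtimes\Gamma$. Its elements acting trivially on $\HH$ form a subgroup of finite index in $\Lambda$ which is normal in $\pi_1(M)$. So every $\phi\in\pi_1(M)$ has the form given in Lemma~\ref{deck}.

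For $r\in\sO(\HH)^g$ consider the open embedding $\psi_r(z,\tau)=[z+r(\tau):\tau:1]$. Then
\[\psi_r\circ\phi=\begin{pmatrix}B&0\\0&\gamma\end{pmatrix}\circ\psi_{r\cdot\phi},\qquad r\cdot\phi=j(\gamma,\cdot)\,B^{-1}(s+r\circ\gamma).\]
This defines an affine right action of $\pi_1(M)$ on $\sO(\HH)^g$. It passes to the quotient by the space $\mathcal P$ of polynomials of degree at most one. There $\Lambda\rtimes\Gamma$ fixes $0$. So the orbit of $0$ is finite, and its barycenter $r+\mathcal P$ is fixed by $\pi_1(M)$. Changing $r$ by an element of $\mathcal P$ composes $\psi_r$ with a projective transformation. Hence $\psi_r$ is the development of a projective structure on $M$.
\end{proof}

\abs{Kuga fiber spaces.}\label{quat}
We recall the construction meant in Theorem~\ref{main} (\cite{Mum}, \cite{VZ}, \cite{JR}). Let $A$ and $F$ be as there, and put $d=[F:\Q]$. Let $G_A$ be the group of elements of norm one in $A$, viewed as an algebraic group over $\Q$. Then $G_A(\R)=\SL_2(\R)\times{\rm SU}(2)^{d-1}$. The corestriction $\Cor_{F/\Q}(A)$ is a central simple $\Q$--algebra with complexification $\End((\C^2)^{\otimes d})$. The norm map $G_A\to\Cor_{F/\Q}(A)^\times$ becomes, over $\C$, the tensor product of the standard representations of the $d$ factors $\SL_2(\C)$.

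Let $V_A$ be the simple $\Cor_{F/\Q}(A)$--module. Then $V_A\otimes\C$ is a multiple of $(\C^2)^{\otimes d}$. The representation $V_A$ of $G_A$ is irreducible over $\Q$, since the image of $G_A$ spans the algebra over $\C$. We can write $V_A\otimes\R=M_{g_A\times2}(\R)$, with $\SL_2(\R)$ acting by $\lambda\mapsto\lambda\gamma^{-1}$ and ${\rm SU}(2)^{d-1}$ acting orthogonally from the left. A torsion free arithmetic subgroup $\Gamma\subset G_A(\Q)$ embeds into $\SL_2(\R)$ as a cocompact lattice. Together with a $\Gamma$--stable lattice $\Lambda_A\subset V_A$ it therefore gives data as in \ref{data}. The resulting family is the Kuga fiber space $Z\to C$, and $C=\Gamma\backslash\HH$ is a Shimura curve. The fiber product of $\nu$ copies of $Z$ belongs to the lattice $\Lambda_A^\nu\subset V_A^\nu$.

\begin{proposition}\label{arith}
Every $M(\Gamma,u,\Lambda)$ has a finite \'etale cover of the form $Z\times_C\cdots\times_CZ$.
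\end{proposition}

\begin{proof}
We may replace $\Gamma$ by subgroups of finite index. So assume that the Zariski closure $G$ of its image in $\GL(\Lambda\otimes\Q)$ is connected, and let $\mathfrak g$ be its Lie algebra. By Borel's density theorem, $\mathfrak g_\R\subset\mathfrak{sl}_2(\R)\oplus\mathfrak{so}(g)$ surjects onto $\mathfrak{sl}_2(\R)$. This simple algebra is not a subquotient of $\mathfrak{so}(g)$. Hence $\mathfrak g_\R=\mathfrak{sl}_2(\R)\oplus\mathfrak k$ with $\mathfrak k\subset\mathfrak{so}(g)$, and $G$ is reductive.

Let $G_1$ be the almost $\Q$--simple normal subgroup of $G$ containing $\SL_2(\R)$. The group $(G/G_1)(\R)$ is compact and the image of $G(\Z)$ in it is discrete (\cite[\S7]{Bo}). So the image of $\Gamma$ is finite. It is also Zariski dense, whence $G=G_1$.

Thus $\mathfrak g$ is simple, and it is absolutely simple over its centroid, a number field $F$. As $\mathfrak{sl}_2(\R)$ is a factor of $\mathfrak g_\R$, it has dimension three over $F$. So it consists of the pure quaternions of a quaternion algebra $A$ over $F$. All other factors of $\mathfrak g_\R$ are compact. Therefore $F$ is totally real and $A\otimes_\Q\R\simeq M_2(\R)\oplus\mathbb H^{d-1}$. We obtain an isogeny $G_A\to G$ which is the identity on $\SL_2(\R)$.

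Isogenies map arithmetic groups to arithmetic groups (\cite[8.9]{Bo}). After shrinking $\Gamma$, its action on $\Lambda$ therefore lifts to a torsion free arithmetic group $\Gamma'\subset G_A(\Q)$. The lift of $\gamma$ has $\SL_2(\R)$--component $\pm\gamma$, and on a subgroup of index at most two the sign is $+$. Now $\Gamma\subset\Gamma'$ inside $\SL_2(\R)$, with $\Gamma$ cocompact and $\Gamma'$ discrete. So $\Gamma$ has finite index in $\Gamma'$ and is arithmetic. Cocompactness also excludes $A=M_2(\Q)$, so $A$ is a division algebra.

On $\Lambda\otimes\bar\Q$ one of the $d$ factors $\SL_2$ of $G_A$ acts by a multiple of the standard representation. The Galois group permutes the factors transitively, so all of them do. Hence $\Lambda\otimes\C$ is a multiple of $(\C^2)^{\otimes d}$. Each irreducible summand of $\Lambda\otimes\Q$ thus receives a nonzero $G_A$--map from $V_A$ over $\C$, and hence one over $\Q$. It follows that $\Lambda\otimes\Q\simeq V_A^\nu$ for some $\nu$.

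Scale $\Lambda_A$ so that $\Lambda_A^\nu\subset\Lambda$. The isomorphism commutes with $\SL_2(\R)$, so on $M_{g\times2}(\R)$ it is left multiplication by a real matrix $B$. The map $(z,\tau)\mapsto(Bz,\tau)$ intertwines the two actions \eqref{action} and induces the required covering.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider the condition
\begin{itemize}
\item[$(*)$] $M$ has a finite \'etale cover of the form $M(\Gamma,u,\Lambda)$.
\end{itemize}
Theorems~\ref{fib} and~\ref{normal} give (1) $\Rightarrow(*)$, and Proposition~\ref{descent} gives the converse. Proposition~\ref{arith} is $(*)\Rightarrow$ (3), and (3) $\Rightarrow$ (2) follows from \eqref{arakelov}.

Finally assume (2), where $C$ may even be any compact curve. We have $m>1$, since curves are K\"ahler Einstein. If $C$ had genus at most one, the period map would be constant and $\deg E=0$. The equality in (2) would then give $\deg K_C=0$ and $c_1(M)=0$, so $M$ would be K\"ahler Einstein. Hence $C$ is a quotient of the disc, and Theorem~\ref{normal} gives $(*)$.
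\end{proof}

\begin{thebibliography}{Mum}

\bibitem[Au]{Au} T. Aubin, {\em \'Equations du type Monge--Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes}, Bull. Sci. Math. 102 (1978).

\bibitem[BD]{BD} I. Biswas, S. Dumitrescu, {\em Holomorphic projective connections on compact complex threefolds}, arXiv:2005.08272.

\bibitem[BM]{BM} I. Biswas, B. McKay, {\em Locally homogeneous holomorphic geometric structures on projective varieties}, SIGMA 20 (2024), 030.

\bibitem[Bo]{Bo} A. Borel, {\em Introduction aux groupes arithm\'etiques}, Hermann, 1969.

\bibitem[BG]{BG} E. Breuillard, T. Gelander, {\em On dense free subgroups of Lie groups}, J. Algebra 261 (2003); arXiv:math/0206236.

\bibitem[CG]{CG} Y. Carri\`ere, \'E. Ghys, {\em Relations d'\'equivalence moyennables sur les groupes de Lie}, C. R. Acad. Sci. Paris 300 (1985).

\bibitem[Co]{Co} K. Corlette, {\em Flat $G$-bundles with canonical metrics}, J. Differential Geom. 28 (1988).

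\bibitem[Deb]{Deb} O. Debarre, {\em Higher-dimensional algebraic geometry}, Springer, 2001.

\bibitem[Dem]{Dem} J.-P. Demailly, {\em On the Frobenius integrability of certain holomorphic $p$-forms}, in: Complex Geometry, Springer, 2002, 93--98.

\bibitem[DPS]{DPS} J.-P. Demailly, T. Peternell, M. Schneider, {\em K\"ahler manifolds with numerically effective Ricci class}, Compositio Math. 89 (1993).

\bibitem[DT]{DT} S. Diverio, S. Trapani, {\em Quasi-negative holomorphic sectional curvature and positivity of the canonical bundle}, J. Differential Geom. 111 (2019); arXiv:1606.01381.

\bibitem[JR]{JR} P. Jahnke, I. Radloff, {\em Projective uniformization, extremal Chern classes and quaternionic Shimura curves}, Math. Ann. 363 (2015); arXiv:1404.2848.

\bibitem[Ko]{Ko} S. Kobayashi, {\em Differential geometry of complex vector bundles}, Princeton Univ. Press, 1987.

\bibitem[KO]{KO} S. Kobayashi, T. Ochiai, {\em Holomorphic projective structures on compact complex surfaces}, Math. Ann. 249 (1980), 75--94.

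\bibitem[KM]{KM} J. Koll\'ar, S. Mori, {\em Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Mok]{Mok} N. Mok, {\em Factorization of semisimple discrete representations of K\"ahler groups}, Invent. Math. 110 (1992).

\bibitem[MV]{MV} M. M\"oller, E. Viehweg, {\em Kobayashi geodesics in $\mathcal A_g$}, J. Differential Geom. 86 (2010).

\bibitem[Mum]{Mum} D. Mumford, {\em A note of Shimura's paper ``Discontinuous groups and abelian varieties''}, Math. Ann. 181 (1969).

\bibitem[Re]{Re} B. Reinhart, {\em Foliated manifolds with bundle-like metrics}, Ann. of Math. 69 (1959).

\bibitem[Si]{Si} C. Simpson, {\em Higgs bundles and local systems}, Publ. Math. IH\'ES 75 (1992).

\bibitem[To]{To} F. Touzet, {\em Structure des feuilletages k\"ahleriens en courbure semi-n\'egative}, arXiv:0908.4263.

\bibitem[VZ]{VZ} E. Viehweg, K. Zuo, {\em A characterization of certain Shimura curves in the moduli stack of abelian varieties}, J. Differential Geom. 66 (2004); arXiv:math/0207228.

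\bibitem[WY]{WY} D. Wu, S.-T. Yau, {\em Negative holomorphic curvature and positive canonical bundle}, Invent. Math. 204 (2016); see also arXiv:1609.01377.

\bibitem[Yau]{Yau} S.-T. Yau, {\em On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978).

\end{thebibliography}

\end{document}
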